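\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tp}{^{\top}}
\newcommand{\Zf}{Z^{\square}}
\newcommand{\vc}[1]{\langle #1\rangle}

\title[A short proof of the Colomo--Pronko formula]{A short proof of the Colomo--Pronko formula for frozen-corner alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the determinant formula, conjectured by Colomo and Pronko and proved by Li, for the number of $n\times n$ alternating sign matrices with an $s\times s$ block of zeros in a corner. We assign the same spectral parameter to row $i$ and column $i$ of square ice. The probability of a frozen corner is then a single Pfaffian formed from the inverse of the Izergin--Korepin matrix. In the homogeneous limit this Pfaffian becomes a determinant, because the signed Pascal matrix is an involution. One argument covers all $0\le s\le n$, with no multiple integral and no separate treatment of even and odd sizes.
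\end{abstract}
\maketitle

\section{Introduction}
Alternating sign matrices (ASMs) are the states of square ice with domain-wall boundary conditions. Product formulas count them \cite{Z,Ku}, even when the first row is prescribed \cite{Zref}. No such product appears when an $s\times s$ corner is required to vanish. For that problem Colomo and Pronko conjectured an $s\times s$ determinant \cite{CP24}, \cite[Conjecture~1]{CP}. They also found that their determinant tends, in a critical scaling, to the GUE Tracy--Widom distribution function \cite[Theorem~4]{CP}. The formula therefore governs the fluctuations of the frozen boundary of a uniform ASM where it crosses the diagonal.

Fischer and Reibnegger \cite{FR} proposed a reformulation of the conjecture through binomial matrices, and Li \cite{Li} proved it. Li reduces the conjectured determinant to a binomial matrix $K_n$. He then converts a multiple integral for the count into Pfaffians, using a three-term recurrence established by a polynomial certificate. The two sides are matched by inverting a commutator explicitly, with a further construction for odd $n$. Liao \cite[Corollary~3.4]{Liao} obtains the formula as the square case of a formula for rectangular corners: a rotation makes his kernel block off-diagonal, and a change to biorthogonal bases gives the Colomo--Pronko matrix. We have seen only an excerpt of \cite{Liao}, so our detailed comparisons are with \cite{Li}.

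The proof given here keeps the spectral parameters until the end, and takes them equal on row $i$ and column $i$. The Izergin--Korepin matrix $G$ is then symmetric. Lagrange interpolation writes the frozen-corner probability as a weighted sum of products
\[
 \det G_{J,S}\,\det(G^{-1})_{J,S},
\]
where $S$ indexes the corner and $J$ runs over the $s$-subsets of the other indices. At the ice point $G$ commutes with a diagonal matrix up to an error of rank two, and hence so does $G^{-1}$. This turns every such product into a principal Pfaffian of one skew matrix, and the sum into one Pfaffian. Its homogeneous limit is already written in terms of the signed Pascal matrix, so there are no two kernels left to match. The multiple integral, the recurrence, the commutator inverse and the odd-dimensional construction are all avoided.

Apart from standard linear algebra, we quote only the Yang--Baxter symmetry and the Izergin--Korepin formula. Several steps that we prove have earlier sources. The recursion in Lemma~\ref{lem:sum} is a form of the one in \cite{CP08}. Lemma~\ref{lem:pf} combines two identities of Okada \cite{Ok98} (see also \cite{Su,IOTZ}), one of which is used in \cite{Li}. The special form of $G$ at the ice point underlies \cite{Ok06,St}, and the passage from $G$ to $G^{-1}$ is the usual displacement-rank argument \cite{HR}. The homogeneous limit is taken in the manner of \cite{BDZ}. The matrix $K_n$, the congruence \eqref{eq:cong} and, in an equivalent form, Proposition~\ref{prop:candidate} are from \cite{Li}. The use of biorthogonal vectors and the final block reduction have counterparts in \cite[Section~3.3]{Liao}.

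Section~\ref{sec:statement} states the theorem. Section~\ref{sec:candidate} expresses the Colomo--Pronko determinant through $K_n^{-1}$. Section~\ref{sec:ice} derives the Pfaffian, and Section~\ref{sec:limit} takes its limit and concludes.

\section{The frozen-corner count and its determinant}\label{sec:statement}
An ASM is a square matrix over $\{0,1,-1\}$ in which the nonzero entries of every row and column read $1,-1,\dots,-1,1$. Let $A_n$ be the number of ASMs of size $n$. Let $B_{n,s}$ be the number of those that vanish on an $s\times s$ corner block. All four corners give the same number, and we use the bottom-right one. For $m\ge1$ put
\begin{equation}\label{eq:h}
 h_m(z)=\binom{3m-2}{m-1}^{-1}\sum_{k=0}^{m-1}\binom{m+k-1}{m-1}\binom{2m-k-2}{m-1}z^k,
 \qquad b_m=h_m(0)>0.
\end{equation}
Indices start at zero. Throughout,
\[
 r=n-s,\qquad L=\{0,\dots,r-1\},\qquad S=\{r,\dots,n-1\},\qquad U=L\cup S.
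\]
With $m_i=r+i+1$, the Colomo--Pronko matrix $M=(M_{ij})_{0\le i,j<s}$ is given by
\begin{equation}\label{eq:M}
 M_{ij}=\frac1{b_{m_j}}\Res_{z=0}\Res_{w=0}\frac{f_i^+(z)f_j^-(w)}{1-z-w},\qquad
 f_i^\pm(z)=\bigl(1\pm(-1)^{i+1}z\bigr)\frac{(1-z)^i}{z^{i+1}}h_{m_i}(z).
\end{equation}

\begin{theorem}\label{thm:main}
If $n\ge1$ and $0\le s\le n$, then $B_{n,s}=A_n\det(I_s-M)$.
\end{theorem}

Both sides will be compared with a minor built from
\[
 T=T_n=\Bigl((-1)^j\binom ij\Bigr)_{0\le i,j<n},\qquad K_n=I+(T+I)(T\tp-I).
\]
Identify column vectors with polynomials of degree less than $n$. The binomial theorem gives
\begin{equation}\label{eq:T}
 (Tf)(x)\equiv\frac1{1-x}f\Bigl(\frac x{x-1}\Bigr)\pmod{x^n},\qquad (T\tp f)(x)=f(1-x).
\end{equation}
In particular $T^2=I$.

\begin{lemma}\label{lem:inverse}
The symmetric matrix $H=TT\tp+T\tp T-I$ is invertible and commutes with $T$ and $T\tp$. The matrix $K_n$ is invertible, and
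\begin{equation}\label{eq:Kinv}
 I-K_n^{-1}=H^{-1}(T+I)(T\tp-I).
\end{equation}
\end{lemma}
\begin{proof}
The matrix $H=I+(T-T\tp)\tp(T-T\tp)$ is positive definite. We have $TH=T\tp+TT\tp T-T=HT$, and transposition handles $T\tp$. Since $(T+I)T=T+I$,
\[
 (T+I)(T\tp-I)(T+I)=(T+I)(T\tp T+T\tp-T-I)=(T+I)(H-I).
\]
So $Q=K_n-I$ satisfies $Q^2=(H-I)Q$. Thus $K_nQ=HQ$, and $K_n(I-H^{-1}Q)=K_n-Q=I$.
\end{proof}

\section{From the Colomo--Pronko matrix to the binomial matrix}\label{sec:candidate}
\begin{proposition}\label{prop:candidate}
For $0\le s\le n$ we have $\det(I_s-M)=\det(I-K_n^{-1})_{S,S}$.
\end{proposition}
The proof consists in finding the last row and column of each $K_m^{-1}$.

\subsection{Three properties of the refined polynomials}
We need
\begin{equation}\label{eq:cong}
 h_m(1)=1,\qquad z^{m-1}h_m(1/z)=h_m(z),\qquad
 h_m\Bigl(\frac t{t-1}\Bigr)\equiv(1-t)^mh_m(t)\pmod{t^{m}}.
\end{equation}
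The second property is visible in \eqref{eq:h}. For the others, expansion in $z$ and the beta integral show that
\[
 h_m(z)=c\int_0^1\bigl(y(1-y)(1-y+zy)\bigr)^{m-1}dy,\qquad c=\frac{(2m-1)!}{(m-1)!^2}.
\]
This gives $h_m(1)=1$. With $F(y)=c\,\bigl(y(1-y)(1-t-y)\bigr)^{m-1}$ it also gives
\[
 \int_0^1F\,dy=(1-t)^{m-1}h_m\Bigl(\frac t{t-1}\Bigr),\qquad
 \int_0^{1-t}F\,dy=(1-t)^{2m-1}h_m(t),
\]
the latter on rescaling $y$ by $1-t$. The substitution $y=1-ty'$ shows that the difference $\int_{1-t}^1F\,dy$ is divisible by $t^{2m-1}$. The congruence follows.

\subsection{The last row and column of the inverse}
Fix $m\ge1$, and put $\epsilon=(-1)^{m-1}$ and $t=z/(z-1)$. For a power series $f(z)$ and $k\ge0$, write $d=m-1-k$ and define
\begin{equation}\label{eq:bracket}
 \vc f_k=\Res_{z=0}\frac{t^{-d}f(z)}{z(1-z)}
 =(-1)^d[z^d](1-z)^{d-1}f(z)=[t^d]f\Bigl(\frac t{t-1}\Bigr).
\end{equation}
The last form comes from the change of variable $dt/t=dz/(z(1-z))$. These numbers vanish for $k\ge m$, so $\vc f$ is a vector of length $m$, which we pad with zeros when necessary. For $\sigma=\pm1$ set
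\[
 p_m^\sigma=\bigl\langle(1+\sigma(-1)^mz)\,h_m\bigr\rangle .
\]
The entry of $p_m^\sigma$ with index $m-1$ is $b_m$.

\begin{lemma}\label{lem:column}
Let $e=(0,\dots,0,1)\tp\in\mathbb Q^m$. Then $K_mp_m^+=e$ and $K_m\tp p_m^-=e$.
\end{lemma}
\begin{proof}
Here $T=T_m$ and $h=h_m$. The residue in \eqref{eq:bracket} can be written $\vc f_j=\epsilon[z^{m-1}]\,t^j(1-z)^{m-2}f$. Also $\sum_j(-1)^j\binom kjt^j=(1-z)^{-k}$ and $\sum_j(-1)^k\binom jkt^j=z^k(1-z)$. Hence, for $0\le k<m$,
\begin{equation}\label{eq:action}
 (T\vc f)_k=\epsilon[z^{m-1}](1-z)^{d-1}f,\qquad
 (T\tp\vc f)_k=\epsilon[z^d](1-z)^{m-1}f.
\end{equation}
Let $v=\vc h$ and $u=-\epsilon\vc{zh}$, so that $p:=p_m^\sigma=v+\sigma u$.

Take $f=h$ in the first formula. For $d=0$ it gives $\epsilon h(1)=\epsilon$, whereas $u_{m-1}=0$. For $d\ge1$, reversing the coefficients of the polynomial $(1-z)^{d-1}h$, of degree $m+d-2$, multiplies it by $(-1)^{d-1}$. The formula then gives $\epsilon(-1)^{d-1}[z^{d-1}](1-z)^{d-1}h=u_k$. Next take $f=(1-z)h$ in the second formula, and use the congruence in \eqref{eq:cong}. The two results are
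\[
 Tv=u+\epsilon e,\qquad T\tp(v+\epsilon u)=\epsilon v.
\]
As $T^2=I$ and $Te=\epsilon e$, they imply $Tu=v-e$, $T\tp v=\epsilon v+u$ and $T\tp u=-\epsilon u$. Therefore
\begin{align*}
 (T+\sigma I)(T\tp-\sigma I)p&=(T+\sigma I)\bigl((\epsilon-\sigma)v-\sigma\epsilon u\bigr)\\
 &=(\epsilon-\sigma)(\sigma p+\epsilon e)-\sigma\epsilon(p-e)=e-p.
\end{align*}
The matrix on the left is $K_m-I$ for $\sigma=1$, and $K_m\tp-I$ for $\sigma=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:candidate}]
Since $T$ is lower triangular, $K_{m-1}$ is the leading block of $K_m$. The Schur complement formula and Lemma~\ref{lem:column} give
$K_m^{-1}=(K_{m-1}^{-1}\oplus0)+b_m^{-1}p_m^+(p_m^-)\tp$. Sum over $m\le n$. The terms with $m\le r$ vanish on $S\times S$, so
\begin{equation}\label{eq:PEP}
 (K_n^{-1})_{S,S}=P_+EP_-\tp,\qquad
 P_\sigma=\bigl((p^\sigma_{m_j})_{r+k}\bigr)_{0\le k,j<s},\qquad E=\diag(b_{m_j}^{-1}).
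\end{equation}
Now put $\sigma=(-1)^r$. By a geometric series and by \eqref{eq:bracket} with $d=i-k$,
\[
 \frac1{1-z-w}=\sum_{k\ge0}\frac{z^k}{(1-z)^{k+1}}\frac{w^k}{(1-w)^{k+1}},\qquad
 \Res_{z=0}\frac{z^kf_i^\pm(z)}{(1-z)^{k+1}}=(-1)^{i-k}(p_{m_i}^{\pm\sigma})_{r+k}.
\]
Thus $M_{ij}=(-1)^{i+j}(P_\sigma\tp P_{-\sigma}E)_{ij}$, and $\det(I-M)=\det(I-P_{-\sigma}EP_\sigma\tp)$. The last product is the matrix $(K_n^{-1})_{S,S}$ of \eqref{eq:PEP} or its transpose.
\end{proof}

\section{From square ice to a single Pfaffian}\label{sec:ice}
\subsection{Weights and the two classical inputs}
Put
\[
 a(x,y)=1-x+xy,\qquad \hat a(x,y)=a(x,y)a(y,x),\qquad \delta(x,y)=y-x,\qquad \gamma(x)=a(x,x).
\]
A set of variables as an argument stands for the product over that set; for instance $a(X,Y)=\prod_{x\in X,\,y\in Y}a(x,y)$. For an ordered set write $\Delta(X)=\prod_{i<j}(x_j-x_i)$.

Label the rows of an ASM by $X=(x_0,\dots,x_{n-1})$ and the columns by $Y=(y_0,\dots,y_{n-1})$. The entry in row $x$ and column $y$ is weighted as follows. A $1$ has weight $1$, and a $-1$ has weight $\gamma(x)\gamma(y)$. A zero has weight $a(x,y)$ if the entries to its left and the entries above it have equal sums, and weight $a(y,x)$ otherwise. The weight of an ASM is the product over its entries, and $Z(X|Y)$ is the total weight of all ASMs. We quote two facts \cite{Iz,Ku}.

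\smallskip\noindent\emph{Yang--Baxter symmetry.} If all entries outside two adjacent columns are fixed, the total weight of their completions to an ASM is symmetric in the labels of those two columns.

\smallskip\noindent\emph{The Izergin--Korepin formula.}
\begin{equation}\label{eq:IK}
 Z(X|Y)=(-1)^{\binom n2}\frac{\hat a(X,Y)}{\Delta(X)\Delta(Y)}\det\Bigl(\frac1{\hat a(x_i,y_j)}\Bigr)_{0\le i,j<n}.
\end{equation}

To recover the usual trigonometric statements, put $x=\sin\lambda/\sin(\lambda+\frac\pi3)$ and $y=\sin\mu/\sin(\mu+\frac\pi3)$. Then $a(x,y)$, $a(y,x)$, $\sqrt{\gamma(x)\gamma(y)}$ and $x-y$ are, respectively,
\[
 \sin(\tfrac\pi3-\lambda+\mu),\qquad\sin(\tfrac\pi3+\lambda-\mu),\qquad\sin\tfrac\pi3,\qquad\sin(\lambda-\mu),
\]
each multiplied by $\sin\frac\pi3\big/\bigl(\sin(\lambda+\frac\pi3)\sin(\mu+\frac\pi3)\bigr)$. Giving both $1$ and $-1$ the weight $\sqrt{\gamma(x)\gamma(y)}$ would multiply the weight of every ASM by $\sqrt{\gamma(X)\gamma(Y)}$.

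\subsection{Removing the rows that meet the corner}
Split $X$ into top rows $X'$ and bottom rows $X''$, and $Y$ into left columns $Y'$ and right columns $Y''$. If an ASM vanishes on the block $X''\times Y''$, the weights of that block multiply to $a(X'',Y'')$. Let $\Zf(X|Y)$ be the total weight of these ASMs with this common factor omitted.

\begin{lemma}\label{lem:sum}
With $D=Y'\setminus J$,
\begin{equation}\label{eq:sum}
 \Zf(X|Y)=\sum_{\substack{J\subseteq Y'\\|J|=|X''|}}
 \frac{a(X',J)\,a(D,X'')\,a(D,J)}{\delta(D,J)}\;Z(X''|J)\,Z(X'|Y\setminus J).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|X''|$, the case $X''=\emptyset$ being trivial. Let $x\in X''$ label the last row. We first show that
\begin{equation}\label{eq:rec}
 \Zf(X|Y)=\sum_{y\in Y'}\frac{a(X\setminus x,y)\,a(Y'\setminus y,x)\,a(Y'\setminus y,y)}{\delta(Y'\setminus y,y)}\;\Zf(X\setminus x\,|\,Y\setminus y).
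\end{equation}
The last row has a single nonzero entry, a $1$, which lies in a column of $Y'$. So both sides vanish if $Y'=\emptyset$. Otherwise both have degree less than $|Y'|$ in $x$, and it suffices to compare them at the root $x=1-1/y$ of $a(y,x)$, for each $y\in Y'$.

By Yang--Baxter symmetry we may assume that $y$ labels the first column. A zero in the bottom-left position would have weight $a(y,x)=0$, so only matrices with a $1$ there contribute. Deleting its row and column shows that the left side is
\[
 a(X\setminus x,y)\,a(x,Y'\setminus y)\,\Zf(X\setminus x\,|\,Y\setminus y).
\]
On the right only the term $y$ survives. The two agree because $a(x,y')=a(y',y)/y$ and $a(y',x)=(y-y')/y$ at this value of $x$.

Insert the induction hypothesis into \eqref{eq:rec}, writing its summation set as $J\setminus y$. For fixed $J$, the factors involving $X'$ or $D$ combine to the summand of \eqref{eq:sum} without $Z(X''|J)$. The other factors, summed over $y\in J$, form the right side of \eqref{eq:rec} for rows $X''$, columns $J$ and no frozen columns. Their sum is therefore $Z(X''|J)$.
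\end{proof}

\subsection{A product of two determinants}
\begin{lemma}\label{lem:pf}
Let $J$ and $S$ be index sets of size $s$, with every element of $J$ preceding every element of $S$. Let $\alpha,\beta,\kappa$ be skew-symmetric matrices on $J\cup S$, each of rank at most two, with $\kappa_{ij}\ne0$ for $i\ne j$. Then
\[
 \det\Bigl(\frac{\alpha_{ij}}{\kappa_{ij}}\Bigr)_{J,S}\det\Bigl(\frac{\beta_{ij}}{\kappa_{ij}}\Bigr)_{J,S}
 =\frac{\prod_{i<j\text{ in }J}\kappa_{ij}\prod_{i<j\text{ in }S}\kappa_{ij}}{\prod_{i\in J,\,j\in S}\kappa_{ij}}\;
 \Pf\Bigl(\frac{\alpha_{ij}\beta_{ij}}{\kappa_{ij}}\Bigr)_{J\cup S},
\]
where the last matrix has zero diagonal.
\end{lemma}
\begin{proof}
We use induction from the trivial case $s=0$. Write $\alpha_{ij}=\det(\xi_i,\xi_j)$, $\beta_{ij}=\det(\eta_i,\eta_j)$ and $\kappa_{ij}=\det(\zeta_i,\zeta_j)$ with plane vectors, which we may take to be generic. Both sides have degree $1$ in each $\xi_i$ and each $\eta_i$, and degree $-2$ in each $\zeta_i$. Both are invariant under $SL_2$ acting on any one family. With $k=\max J$ and $l=\min S$, we may thus assume that the three vectors of index $k$ are $(1,0)$, those of index $l$ are $(0,1)$, and otherwise
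\[
 \xi_i=(1,u_i),\qquad\eta_i=(1,v_i),\qquad\zeta_i=(1,t_i).
\]
Put $\alpha'_{ij}=t_iu_j-t_ju_i$ and $\beta'_{ij}=t_iv_j-t_jv_i$. In both determinants and in the Pfaffian, eliminate $k$ and $l$, using the $(k,l)$ entry $1$ as pivot. The two determinants acquire the same sign. The Pfaffian acquires none, as $k$ and $l$ are adjacent. The new entries of the first determinant and of the Pfaffian are
\[
 \frac{u_j-u_i}{t_j-t_i}-\frac{u_j}{t_j}=\frac{\alpha'_{ij}}{t_j\kappa_{ij}},\qquad
 \frac{(u_j-u_i)(v_j-v_i)}{t_j-t_i}+\frac{u_iv_i}{t_i}-\frac{u_jv_j}{t_j}=\frac{\alpha'_{ij}\beta'_{ij}}{t_it_j\kappa_{ij}},
\]
and the second determinant is like the first. In the prefactor, the terms involving $k$ or $l$ multiply to $\prod_{J\setminus k}t_i\big/\prod_{S\setminus l}t_j$. Each side is therefore $\prod_{S\setminus l}t_j^{-2}$ times the corresponding side for $\alpha',\beta',\kappa$ on $J\setminus k$ and $S\setminus l$.
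\end{proof}

\subsection{Equal row and column parameters}
From now on $y_i=x_i$, and inside products an index $i$ stands for the variable $x_i$. Take $X'=Y'=L$ and $X''=Y''=S$. At $x_0=\dots=x_{n-1}=0$ all weights are $1$, so the polynomials $Z(U|U)$ and $\Zf(U|U)$ have constant terms $A_n$ and $B_{n,s}$. By \eqref{eq:IK}, the symmetric matrix $G=(1/\hat a(x_i,x_j))_{i,j\in U}$ is invertible over $\mathbb Q(x_0,\dots,x_{n-1})$. Define an $n\times n$ skew matrix and an $n\times2s$ matrix by
\[
 \Theta_{ij}=\frac{(x_i-x_j)(G^{-1})_{ij}}{\gamma(x_i)\gamma(x_j)},\qquad
 \Phi=\left(\,x_i^l\,\frac{a(L,x_i)}{a(x_i,U)}\ \middle|\ x_i^l\,\frac{\delta(x_i,L)}{a(x_i,U)}\,\right)_{i\in U,\ 0\le l<s}.
\]

\begin{proposition}\label{prop:pf}
For $0\le s\le n$ we have $\Zf(U|U)/Z(U|U)=\Pf(\Phi\tp\Theta\Phi)$.
\end{proposition}
\begin{proof}
Fix an $s$-subset $J$ of $L$, and put $D=L\setminus J$ and $J^c=D\cup S$. Apply \eqref{eq:IK} three times, ordering the rows of $Z(U|U)$ as $(L,S)$ and its columns as $(J^c,J)$. Jacobi's formula for complementary minors gives
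\begin{equation}\label{eq:jacobi}
 \frac{Z(S|J)\,Z(L|J^c)}{Z(U|U)}
 =\frac{\delta(S,L)\,\delta(J^c,J)}{\hat a(S,J^c)\,\hat a(L,J)}\,\det G_{J,S}\,\det(G^{-1})_{J,S}.
\end{equation}
The three signs from \eqref{eq:IK} multiply to $(-1)^{rs}$, which has turned $\delta(L,S)$ into $\delta(S,L)$.

Let
\[
 \alpha_{ij}=x_j-x_i,\qquad \kappa_{ij}=(x_j-x_i)\,\hat a(x_i,x_j),\qquad \beta_{ij}=\kappa_{ij}(G^{-1})_{ij}.
\]
These matrices are skew-symmetric, and we claim that they have rank at most two. For $\alpha$ this is clear. For $\kappa$ it follows from the polynomial identity
\[
 (y-x)\,\hat a(x,y)=g(x)q(y)-g(y)q(x),\qquad g(x)=1-3x+x^3,\quad q(x)=x-x^2.
\]
Put $\Lambda=\diag(q(x_i)/g(x_i))$. The same identity gives $\kappa_{ij}F_{ij}=g(x_i)g(x_j)(F\Lambda-\Lambda F)_{ij}$ for every matrix $F$. The choices $F=G$ and $F=G^{-1}$ produce $\alpha$ and $\beta$. These have equal rank because
\[
 G^{-1}\Lambda-\Lambda G^{-1}=-G^{-1}(G\Lambda-\Lambda G)G^{-1}.
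\]

Lemma~\ref{lem:pf} now applies. We have $\prod_{i<j\text{ in }J}\kappa_{ij}=\Delta(J)a(J,J)/\gamma(J)$, and likewise for $S$. Also $\alpha_{ij}\beta_{ij}/\kappa_{ij}=-\gamma(x_i)\gamma(x_j)\Theta_{ij}$ and $\delta(J,S)=(-1)^s\delta(S,J)$. Hence
\begin{equation}\label{eq:detdet}
 \det G_{J,S}\,\det(G^{-1})_{J,S}
 =\frac{\Delta(J)\Delta(S)\,a(J,J)\,a(S,S)}{\delta(S,J)\,\hat a(S,J)}\,\Pf\Theta_{J\cup S}.
\end{equation}

Substitute \eqref{eq:jacobi} and \eqref{eq:detdet} into \eqref{eq:sum}. Since $\delta(J^c,J)=\delta(D,J)\delta(S,J)$, the only remaining factor $\delta$ is $\delta(S,L)$. The factors $a$ combine to
\[
 \frac{a(L,J)^2\,a(J^c,S)}{\hat a(S,U)\,\hat a(L,J)}=\frac{a(L,J)}{a(J,U)\,a(S,U)}.
\]
Consequently
\[
 \frac{\Zf(U|U)}{Z(U|U)}=\sum_{\substack{J\subseteq L\\|J|=s}}
 \frac{\Delta(J)\,a(L,J)}{a(J,U)}\cdot\frac{\Delta(S)\,\delta(S,L)}{a(S,U)}\cdot\Pf\Theta_{J\cup S}.
\]
The last $s$ columns of $\Phi$ vanish on the rows in $L$. A nonzero minor of $\Phi$ of order $2s$ therefore has a row set of the form $J\cup S$. That minor is block triangular, and by Vandermonde's formula it is the product of the two fractions above. The minor summation formula \cite{IW},
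\[
 \Pf(\Phi\tp\Theta\Phi)=\sum_{C\subseteq U,\ |C|=2s}\det\Phi_{C,\bullet}\;\Pf\Theta_C,
\]
finishes the proof. If $2s>n$, the sums are empty and $\Phi\tp\Theta\Phi$ is singular, so this case is included.
\end{proof}

\section{The homogeneous limit and the main theorem}\label{sec:limit}
\subsection{The limit of the Pfaffian}
Let $\omega=e^{\mathrm i\pi/3}$, so that $\omega+\bar\omega=\omega\bar\omega=1$ and $\gamma(x)=(1-\omega x)(1-\bar\omega x)$. Define
\[
 N_{ij}=\frac{\omega}{a(x_i,x_j)}+\frac{\bar\omega}{a(x_j,x_i)}=(1-\bar\omega x_i)\,G_{ij}\,(1-\omega x_j).
\]
Then $(N^{-1})_{ij}=(1-\bar\omega x_i)(1-\omega x_j)(G^{-1})_{ij}/(\gamma(x_i)\gamma(x_j))$, and so
\begin{equation}\label{eq:theta}
 \Theta=\frac{N^{-1}-(N^{-1})\tp}{\omega-\bar\omega}.
\end{equation}

Let $V=(x_i^j)_{0\le i,j<n}$. The vector $V^{-1}(x_i^k)_{i}$ lists the coefficients of the remainder of $x^k$ modulo $\prod_i(x-x_i)$. For $k<n$ it is the $k$th basis vector. For $k\ge n$ its $j$th entry is a homogeneous polynomial of degree $k-j>0$ in the $x_i$. It follows that $V^{-1}\Phi$ and $V^{-1}N(V^{-1})\tp$ have entries in $\mathbb C[[x_0,\dots,x_{n-1}]]$, and that their constant terms $\Phi_0$ and $N_0$ are matrices of Taylor coefficients. Since $1/a(x,y)=\sum_ix^i(1-y)^i$, these are
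\[
 \Phi_0=\left(\frac{x^l}{(1-x)^n}\ \middle|\ \frac{(-1)^rx^{r+l}}{(1-x)^n}\right)_{0\le l<s}\bmod x^n,
 \qquad N_0=\omega T+\bar\omega T\tp .
\]
From $T^2=I$ and $\omega^2+\bar\omega^2=-1$ we get $N_0^2=H$. Thus $N_0$ is invertible, with inverse $H^{-1}N_0$. By \eqref{eq:theta}, $V\tp\Theta V$ is also a matrix of power series, with constant term $H^{-1}(T-T\tp)$. Taking constant terms in Proposition~\ref{prop:pf} gives
\begin{equation}\label{eq:hom}
 \frac{B_{n,s}}{A_n}=\Pf\bigl(\Phi_0\tp H^{-1}(T-T\tp)\Phi_0\bigr).
\end{equation}

\subsection{From the Pfaffian to the determinant}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be the $n\times s$ matrix with columns $x^r,\dots,x^{n-1}$. By \eqref{eq:T}, $T$ sends $x^k(1-x)^{-n}$ to $(-x)^k(1-x)^{n-1-k}$ for $0\le k<n$. The two groups of columns of $T\Phi_0$ are therefore
\[
 T\tp\bigl((x-1)^lx^{n-1-l}\bigr)\qquad\text{and}\qquad(-1)^lx^{r+l}(1-x)^{s-1-l}\qquad(0\le l<s).
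\]
The families $(x-1)^lx^{n-1-l}$ and $(-1)^lx^{r+l}(1-x)^{s-1-l}$ lie in the column space of $\Pi$. Their lowest terms are $(-1)^lx^{n-1-l}$ and $(-1)^lx^{r+l}$, so their determinants in that basis are $1$ and $(-1)^{\binom s2}$. Starting from $(T\tp\Pi\mid\Pi)$, subtract the second block from the first, and then add half of the new first block to the second. These operations have determinant $1$. We obtain
\[
 \Phi_0=T\,\bigl((T\tp-I)\Pi\ \big|\ \tfrac12(T\tp+I)\Pi\bigr)\,R,\qquad\det R=(-1)^{\binom s2},
\]
for some $2s\times2s$ matrix $R$.

The relation $T^2=I$ gives $T\tp(T-T\tp)T=T\tp-T$ and, for $\sigma,\sigma'=\pm1$,
\[
 (T+\sigma I)(T\tp-T)(T\tp+\sigma'I)=(\sigma'-\sigma)(T+\sigma I)(T\tp+\sigma'I).
\]
Since $H$ commutes with $T$ and $T\tp$, the matrix in \eqref{eq:hom} equals
\[
 R\tp\begin{pmatrix}0&W\tp\\-W&0\end{pmatrix}R,\qquad W=\Pi\tp H^{-1}(T+I)(T\tp-I)\Pi .
\]
Its Pfaffian is $\det R\cdot(-1)^{\binom s2}\det W=\det W$. By \eqref{eq:Kinv}, $W=(I-K_n^{-1})_{S,S}$. Proposition~\ref{prop:candidate} now yields
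\[
 \frac{B_{n,s}}{A_n}=\det(I-K_n^{-1})_{S,S}=\det(I_s-M).\qedhere
\]
\end{proof}

\subsection{Boundary cases and normalization}
The argument applies to every $0\le s\le n$, with empty determinants and Pfaffians read as $1$. For $2s>n$ the sum \eqref{eq:sum} is empty, so both sides of Theorem~\ref{thm:main} vanish.

The value of $A_n$ was not used, and it can be read off from the case $s=1$. There $M=(b_n)$ and $B_{n,1}=A_n-A_{n-1}$, with $A_0=1$. Hence $A_{n-1}/A_n=b_n=\binom{2n-2}{n-1}\big/\binom{3n-2}{n-1}$, which is the product formula
\[
 A_n=\prod_{j=0}^{n-1}\frac{(3j+1)!}{(n+j)!}.
\]

\end{document}
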